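\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\End}{\operatorname{End}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{main theorem}{Theorem}
\newtheorem{main conjecture}[main theorem]{Conjecture}

\title{Regular groups with NIP are abelian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pillay and Tanovi\'c asked whether every regular group is abelian, and Gogacz and Krupi\'nski conjectured this for quasi-minimal groups. We prove both statements for groups with NIP. They follow from a theorem about pure groups: a torsion-free group with NIP and finitely many conjugacy classes is uniquely divisible. In particular, every infinite group with exactly two conjugacy classes has the independence property. We also show that a stable group with finitely many conjugacy classes has finite exponent.

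The proofs interpret in the group a field whose power maps are uniformly definable. The main point is that, under NIP and in characteristic zero, every definable subring of such a field contains $\Q$.
\end{abstract}
\footnotetext{2020 MSC: Primary 03C60, Secondary 03C45, 20A15, 20E45, 12L12}
\footnotetext{Key words and phrases: regular group, quasi-minimal group, NIP, conjugacy class, externally definable set}

\section{Introduction}

An uncountable structure in a countable language is quasi-minimal if each of its definable subsets is countable or has countable complement. Reineke \cite{R} proved that an infinite group in which every definable subset is finite or co-finite is abelian. Pillay and Tanovi\'c \cite{PT} introduced regular groups, which include the monster models of such groups and of quasi-minimal groups, and asked whether Reineke's theorem extends to them. Gogacz and Krupi\'nski \cite{GK} stated the quasi-minimal case as a conjecture.

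\begin{main conjecture}\label{conj}
All quasi-minimal groups are abelian.
\end{main conjecture}

By work of Haykazyan \cite{H} and Moconja \cite{M}, this is equivalent to the same statement for regular groups. Moconja also proved it for pure groups with a $\emptyset$-definable partial order having uncountable chains. A related problem, on groups carrying a homogeneous pregeometry, arises in \cite{HLS}.

It is shown in \cite{GK} that the quotient of a counter-example by its center is a torsion-free group with exactly two conjugacy classes. A classical argument (see \cite{P}) shows that such a group is unstable: for $g\neq 1$, the centralizers of $g,g^2,g^4,\dots$ form a strictly increasing chain. This gives the strict order property, and so settles the problem for theories without that property. It does not help with the other half of Shelah's dichotomy for unstable theories, since infinite chains of uniformly definable subgroups are common under NIP. We settle that half.

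\begin{main theorem}\label{thm:regular}
A regular or quasi-minimal group with NIP is abelian. It is enough to assume NIP for the pure group.
\end{main theorem}

No assumption is made about generic stability. In fact, regularity is used only to reach a group with two conjugacy classes, and the real content is the following.

\begin{main theorem}\label{thm:classes}
Let $G$ be a torsion-free group with NIP and with finitely many conjugacy classes. Then $G$ is uniquely divisible, and the number of its conjugacy classes is odd. Consequently, every infinite group with exactly two conjugacy classes has the independence property.
\end{main theorem}

The method also extends the classical result on stable groups from two classes to any finite number.

\begin{main theorem}\label{thm:stable}
A stable group with finitely many conjugacy classes has finite exponent.
\end{main theorem}

Let us describe the proof of Theorem \ref{thm:classes}. If $G$ has finitely many conjugacy classes, then the maps $x\mapsto x^n$ belong to a definable commutative ring of maps of $G$. An element $h$ conjugating $g$ to $g^u$ yields an exponential function with base $u$, because $h^n$ conjugates $g$ to $g^{u^n}$. In Section 4, we turn this into a field with uniformly definable powers. If roots in $G$ fail to exist or to be unique, the field has a definable subring in which some prime is not invertible.

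Each of these two features is compatible with NIP, as the real exponential field and the $p$-adic field show. In Section 3, we prove that they cannot occur together. We use the exponential to extract roots of a power of the prime, and the Baldwin--Saxl condition to put these roots into uniformly definable rings. In the limit we get an infinite residue field of positive characteristic. By a theorem of Kaplan, Scanlon and Wagner, it has roots of unity of infinitely many prime orders, and their powers give the independence property.

We do not decide Conjecture \ref{conj} without NIP, nor the conjecture of \cite{GK} that regular fields are algebraically closed.

\section{Definitions and basic facts}

``Definable'' means definable with parameters, possibly in imaginary sorts. A family of sets or functions is \emph{uniformly definable} if its members are given by instances of one formula. Rings have a unit, and subrings contain it. In a group, $C(x)$ is the centralizer of $x$. A group is \emph{uniquely divisible} if $x\mapsto x^n$ is a bijection for every $n\geq 1$.

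A structure has the \emph{independence property} if there is a uniformly definable family with the following property. For every $k$, there are members $X_1,\dots,X_k$ and points $a_I$, for $I\subseteq\{1,\dots,k\}$, such that $a_I\in X_i$ iff $i\in I$. Otherwise, the structure has \emph{NIP}.

\begin{definition}[\cite{PT}]
A group $G$ definable in a monster model is regular if there are a small set $A$, over which $G$ is defined, and a non-algebraic $A$-invariant global type $p$ of elements of $G$ satisfying the following. For every small $B\supseteq A$ and every $c\in G$, either $c\models p|_B$ or $p|_B\vdash p|_{Bc}$.
\end{definition}

\begin{fact}[\cite{PT}, see also \cite{GK}]\label{fact:regular}
The type $p$ above is invariant under left and right translations. A monster model of a quasi-minimal group is regular.
\end{fact}

The next two facts are standard (see \cite{BS,P,S}).

\begin{fact}\label{fact:BS}
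Let $\mathcal H$ be a uniformly definable family of subgroups of a definable group.\\
(i) Under NIP, there is $N$ such that every finite intersection of members of $\mathcal H$ is the intersection of at most $N$ of them.\\
(ii) Under stability, there is a finite bound on the lengths of chains in $\mathcal H$.
\end{fact}

\begin{fact}\label{fact:connected}
The multiplicative group of an infinite field definable in a stable structure has no proper definable subgroup of finite index.
\end{fact}

\begin{fact}[Kaplan, Scanlon, Wagner \cite{KSW}]\label{fact:KSW}
If $k$ is an infinite field with NIP and of characteristic $\ell>0$, then the map $x\mapsto x^\ell-x$ is onto $k$.
\end{fact}

A subset of a structure $M$ is \emph{externally definable} if it is the trace on $M$ of a set definable in an elementary extension. The \emph{Shelah expansion} of $M$ has a predicate for each externally definable set.

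\begin{fact}[Shelah \cite{Sh}, see also \cite{S}]\label{fact:Shelah}
The Shelah expansion of a structure with NIP has NIP. In a stable structure, all externally definable sets are definable.
\end{fact}

The following observation can be found in Johnson's work on NIP rings \cite{J}. We include the argument.

\begin{lemma}\label{lem:prime}
Every prime ideal $\p$ of a definable commutative ring $S$ is externally definable.
\end{lemma}

\noindent{\em Proof.} Consider the set of formulas
$$
\{y\in aS : a\in S\setminus\p\}\cup\{y\notin aS: a\in\p\}.
$$
A finite part of it is satisfied by the product of those $a\notin\p$ which occur in that part. If $b$ realizes the whole set in an elementary extension, then $\p$ is the trace of the formula ``$x$ does not divide $b$''. \hfill$\square$

\section{Fields with uniform powers}

Throughout this section, we work in a structure with NIP.

\begin{definition}\label{def:powers}
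A definable field $F$ has uniform powers if there are a definable commutative ring $\Lambda$, a definable set $N$, and a family of group homomorphisms
$$
E_h\colon D_h\to F^\times \qquad (h\in N),
$$
definable uniformly in $h$, such that:\\
(i) each $D_h$ is a subgroup of $(\Lambda,+)$ containing $1$;\\
(ii) $\Gamma=\{E_h(1):h\in N\}$ is a subgroup of finite index in $F^\times$.
\end{definition}

We write $n$ for the element $n\cdot 1$ of $\Lambda$, so $E_h(n)=E_h(1)^n$ for $n\in\Z$. Having uniform powers is preserved under expansions and elementary extensions. For the rest of the section, we fix $F$ and the data from Definition \ref{def:powers}, and we put $e=[F^\times:\Gamma]$. Thus, $u^e\in\Gamma$ for every $u\in F^\times$.

We will use NIP several times in the following form.

\begin{lemma}\label{lem:div}
Let $\mathcal X$ be a uniformly definable family of subsets of $\Lambda$. There are only finitely many primes $p$ for which some $X\in\mathcal X$ satisfies
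$$
n\in X\iff p\mid n\qquad\mbox{for all integers } n\geq1.
$$
\end{lemma}

\noindent{\em Proof.} Suppose $X_1,\dots,X_k$ correspond to distinct primes $p_1,\dots,p_k$. Then $\prod_{j\in I}p_j$ belongs to $X_i$ iff $i\in I$. So $k$ is bounded by NIP. \hfill$\square$

\begin{lemma}\label{lem:torsion}
Let $H$ be a definable subgroup of $F^\times$. Then $F^\times/H$ has an element of order $p$ for only finitely many primes $p$.
\end{lemma}

\noindent{\em Proof.} If $u$ has prime order $p>e$ modulo $H$, then so does $u^e$. Choose $h$ with $E_h(1)=u^e$. Then $n\in E_h^{-1}[H]$ iff $p\mid n$. Apply Lemma \ref{lem:div} to the sets $E_h^{-1}[H]$. \hfill$\square$

\begin{proposition}\label{prop:residue}
Let $S$ be a definable subring of $F$, and let $\p$ be any prime ideal of $S$. If $S/\p$ has positive characteristic, then it is finite.
\end{proposition}

\noindent{\em Proof.} Suppose that $S/\p$ is infinite, of characteristic $\ell>0$. By Fact \ref{fact:Shelah} and Lemma \ref{lem:prime}, we can pass to the Shelah expansion and assume that $\p$ is definable. Then the localization $O=S_\p\subseteq F$ and its maximal ideal $\m$ are definable. So $k=O/\m$ is an infinite field with NIP.

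Let $\F_q$ be a finite subfield of $k$. Choose $a\in\F_q$ which is not of the form $x^\ell-x$ with $x\in\F_q$. Then $X^\ell-X-a$ is irreducible over $\F_q$, and it has a root in $k$ by Fact \ref{fact:KSW}. Hence, $\F_{q^\ell}\subseteq k$. The number $(q^\ell-1)/(q-1)$ is greater than $1$ and congruent to $\ell$ modulo $q-1$, so it is coprime to $q-1$. Thus, $q^\ell-1$ has more prime divisors than $q-1$.

Iterating from $q=\ell$, we see that $k^\times$ has elements of infinitely many prime orders. But $k^\times\cong O^\times/(1+\m)$ is a subgroup of $F^\times/(1+\m)$. This contradicts Lemma \ref{lem:torsion}. \hfill$\square$\\

The proposition says nothing directly about a ring such as $\Z_{(2)}$, whose residue field is finite. In the next proof, we enlarge such a ring until an infinite residue field appears.

\begin{theorem}\label{thm:ring}
If $F$ has characteristic zero, then every definable subring of $F$ contains $\Q$.
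\end{theorem}

\noindent{\em Proof.} Suppose that a prime $\ell$ is not invertible in a definable subring $R$ of $F$. Choose a member $E\colon D\to F^\times$ of our family with $E(1)=\ell^e$.\\[2mm]
{\bf Step 1.} {\em For every sufficiently large prime $p$, there is $\pi_p\in F^\times$ such that $\pi_p^p=\ell^e$, and $\pi_p^n\in R$ for all sufficiently large $n$.}\\[2mm]
The groups $rD$, for $r\in\Lambda$, are uniformly definable. For a prime $p$, the group $\{n\in\Z:n\in pD\}$ contains $p$, so it is $p\Z$ or $\Z$. By Lemma \ref{lem:div}, it is $\Z$ for all large $p$. For such $p$, choose $d_p\in D$ with $pd_p=1$, and put $\pi_p=E(d_p)$. Then $\pi_p^p=\ell^e$.

Now consider the uniformly definable sets
$$
X_d=\{r\in\Lambda: rd\in D \mbox{ and } E(rd)\in R\}\qquad(d\in D).
$$
An integer $n\geq1$ belongs to $X_{d_p}$ iff $\pi_p^n\in R$. The set of such $n$ is closed under addition and contains $p$. By Lemma \ref{lem:div}, for all large $p$ it also contains an integer not divisible by $p$. It then contains all sufficiently large integers.\\[2mm]
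{\bf Step 2.} {\em There is a uniformly definable family of subrings of $F$ which, for each $p$ as in Step 1, has a member $S_p$ such that $\pi_p\in S_p$ and $\ell^{-1}\notin S_p$.}\\[2mm]
Put
$$
J_p=\bigcap_{i=0}^{p-1}\pi_p^{-i}R,\qquad S_p=\{x\in F: xJ_p\subseteq J_p\}.
$$
Then $J_p$ is an additive subgroup of $R$, and $S_p$ is a subring of $F$. Since $\pi_p^p\in R$, we have $\pi_pJ_p\subseteq J_p$, that is, $\pi_p\in S_p$.

By Step 1, $\ell^{ec}=\pi_p^{pc}$ belongs to $J_p$ for a large enough integer $c$. If $\ell^{-1}$ were in $S_p$, we would get
$$
\ell^{-1}=\ell^{-ec-1}\ell^{ec}\in J_p\subseteq R,
$$
which is false.

Finally, apply Fact \ref{fact:BS}(i) to the additive groups $aR$, for $a\in F^\times$. It gives $t$, independent of $p$, such that each $J_p$ has the form $a_1R\cap\dots\cap a_tR$. The rings $\{x:xJ\subseteq J\}$, for all $J$ of this form, make up the required family.\\[2mm]
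{\bf Step 3.} {\em If $f\in\Z[X]\setminus\ell\Z[X]$, and $p>e\deg f$ is as in Step 1, then $f(\pi_p)\notin\ell S_p$.}\\[2mm]
Let $j$ be least such that the coefficient of $X^j$ in $f$ is not divisible by $\ell$. In the $\F_\ell$-algebra $S_p/\ell S_p$, the element $\pi_p$ is nilpotent, so $f(\pi_p)$ is the product of $\pi_p^j$ and a unit. If $f(\pi_p)\in\ell S_p$, then $\pi_p^j\in\ell S_p$, and hence
$$
\pi_p^{je}\in\ell^eS_p=\pi_p^pS_p.
$$
Since $je<p$, this makes $\pi_p$ invertible in $S_p$. Then $\ell$ is invertible in $S_p$ as well, contrary to Step 2.\\[2mm]
{\bf Conclusion.} By Steps 2 and 3 and compactness, in some elementary extension there are a definable subring $S$ of $F$ and an element $\pi\in S$ such that the set
$$
W=\{f(\pi):f\in\Z[X]\setminus\ell\Z[X]\}
$$
is disjoint from $\ell S$. The set $W$ contains $1$, and it is closed under multiplication because $\F_\ell[X]$ is a domain. So there is a prime ideal $\p\supseteq\ell S$ of $S$ disjoint from $W$. The ring $S/\p$ has characteristic $\ell$, and the image of $\pi$ in it is transcendental over $\F_\ell$. Thus, $S/\p$ is infinite, which contradicts Proposition \ref{prop:residue}. \hfill$\square$

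\section{Groups with finitely many conjugacy classes}

We begin with two constructions which need no model-theoretic assumption. Let $G$ be a non-trivial group with finitely many conjugacy classes, and let $g_1,\dots,g_k$ represent the non-trivial classes.

The first construction gives $G$ a ring of exponents in the sense of Lyndon \cite{L}. The ring is close to the centroid of Lioutikov and Myasnikov \cite{LM}. What matters here is that it is definable.

\begin{lemma}\label{lem:exponents}
There are a commutative ring $\Lambda$ and a map $G\times\Lambda\to G$, written $(x,r)\mapsto x^r$, both definable in the pure group $G$, such that for all $x,y\in G$ and $r,s\in\Lambda$,
$$
x^1=x,\qquad x^{r+s}=x^rx^s,\qquad (x^r)^s=x^{rs},\qquad y^{-1}x^ry=(y^{-1}xy)^r.
$$
Moreover, $1^r=1$, and if $x^r=1$ for all $x\in G$, then $r=0$.
\end{lemma}

\noindent{\em Proof.} For $x\in G$, let $A(x)$ be the centralizer of $C(x)$. It equals the center of $C(x)$, so it is an abelian group containing $x$. If $z\in A(x)$, then $C(x)\subseteq C(z)$, and so $A(z)\subseteq A(x)$.

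Let $\Phi$ be the set of all maps $f\colon G\to G$ which fix $1$ and commute with all inner automorphisms. For $f\in\Phi$, the element $f(x)$ is centralized by $C(x)$, so $f(x)\in A(x)$. Hence, $f$ maps each $A(x)$ into itself.

A map $f\in\Phi$ is determined by the tuple $(f(g_1),\dots,f(g_k))$. Conversely, each $(a_1,\dots,a_k)\in\prod_iA(g_i)$ defines a member of $\Phi$ by
$$
f(1)=1,\qquad f(y^{-1}g_iy)=y^{-1}a_iy.
$$
This is well-defined because $C(g_i)$ centralizes $a_i$. We can therefore identify $\Phi$ with the definable set $\prod_iA(g_i)$, and the evaluation map $\Phi\times G\to G$ is definable.

Let $\Phi_0$ consist of those $f\in\Phi$ which restrict to an endomorphism of every $A(x)$. It is definable, and restriction identifies it with a subring of $\prod_{x\in G}\End(A(x))$. Its addition is the pointwise product and its multiplication is composition, so both are definable. Let $\Lambda$ be the center of the ring $\Phi_0$, and put $x^r=r(x)$. \hfill$\square$\\

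For $n\in\Z$, the notation $x^n$ keeps its usual meaning. The second construction uses conjugation to define exponential functions.

\begin{proposition}\label{prop:field}
Let $\q$ be a prime ideal of $\Lambda$. In any expansion of $G$ in which $\q$ is definable, the field of fractions $F$ of $\Lambda/\q$ has uniform powers.
\end{proposition}

\noindent{\em Proof.} For $g\in G$, the set $\Ann(g)=\{r\in\Lambda:g^r=1\}$ is an ideal which depends only on the conjugacy class of $g$. The intersection of $\Ann(g_1),\dots,\Ann(g_k)$ is zero, so the prime ideal $\q$ contains one of them. Fix $g$ with $\Ann(g)\subseteq\q$, and write $\bar a$ for the image of $a\in\Lambda$ in $F$. Let
$$
N=\{y\in G: y^{-1}g^by=g^a \mbox{ for some } a,b\in\Lambda\setminus\q\}.
$$
For $y,a,b$ as in this definition, put $\chi(y)=\bar a/\bar b\in F^\times$.

The value $\chi(y)$ does not depend on $a$ and $b$. Indeed, if also $y^{-1}g^{b'}y=g^{a'}$, then $g^{ab'}=y^{-1}g^{bb'}y=g^{a'b}$, so $ab'-a'b\in\Ann(g)\subseteq\q$.

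Clearly, $N$ contains $1$ and is closed under inverses. If $y^{-1}g^by=g^a$ and $z^{-1}g^dz=g^c$, then
$$
(yz)^{-1}g^{bd}(yz)=z^{-1}g^{ad}z=g^{ac}.
$$
Hence, $N$ is a definable subgroup of $G$, and $\chi\colon N\to F^\times$ is a definable homomorphism.

The index of $\chi[N]$ in $F^\times$ is at most $k$. To see this, write any $k+1$ elements of $F^\times$ as $\bar a_0/\bar b,\dots,\bar a_k/\bar b$, where $a_i,b\in\Lambda\setminus\q$. The elements $g^{a_i}$ are non-trivial, so $g^{a_i}$ and $g^{a_j}$ are conjugate for some $i\neq j$. Then $\bar a_i/\bar a_j\in\chi[N]$.

For $h\in N$, put
$$
D_h=\{r\in\Lambda:h^r\in N\},\qquad E_h(r)=\chi(h^r).
$$
Since $r\mapsto h^r$ is a homomorphism from $(\Lambda,+)$ to $G$, the set $D_h$ is a subgroup containing $1$, and $E_h$ is a homomorphism. As $E_h(1)=\chi(h)$, the conditions of Definition \ref{def:powers} hold. \hfill$\square$\\

We can now prove the theorems from the introduction.\\

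\noindent{\em Proof of Theorem \ref{thm:classes}.} We can assume that $G$ is non-trivial. The additive group of $\Lambda$ is torsion-free: if $nr=0$ with $n\geq1$, then $(x^r)^n=1$, and so $x^r=1$, for all $x\in G$.

Suppose that a prime $\ell$ is not invertible in $\Lambda$, and choose a maximal ideal $\m$ containing it. The multiplicative set $\{ns:n\geq1,\ s\in\Lambda\setminus\m\}$ does not contain $0$, so it is disjoint from some prime ideal $\q$. Then $R=\Lambda/\q$ is a domain of characteristic zero. Since $\q\subseteq\m$, the prime $\ell$ is not invertible in $R$.

In the Shelah expansion of $G$, which has NIP, the ideal $\q$ is definable by Lemma \ref{lem:prime}. By Proposition \ref{prop:field}, the field of fractions of $R$ has uniform powers. This contradicts Theorem \ref{thm:ring}.

Thus, every integer $n\geq1$ is invertible in $\Lambda$, and $x\mapsto x^{1/n}$ is the inverse of $x\mapsto x^n$. So $G$ is uniquely divisible.

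If $y^{-1}gy=g^{-1}$, then $(yg)^2=y^2(y^{-1}gy)g=y^2$, whence $g=1$ by the uniqueness of square roots. Inversion therefore divides the non-trivial conjugacy classes into pairs, and the total number of classes is odd.

For the last assertion, it remains to recall the standard fact that an infinite group with two conjugacy classes is torsion-free. Otherwise, all its non-trivial elements have the same prime order $p$. If $p=2$, the group is abelian, and so has two elements. If $p$ is odd, take $x\neq1$ and $y$ with $y^{-1}xy=x^2$. Conjugating $p$ times gives $2^p\equiv1\pmod p$, which is false. \hfill$\square$\\

\noindent{\em Proof of Theorem \ref{thm:regular}.} By Fact \ref{fact:regular}, it suffices to treat a regular group $G$, say with type $p$ over the set $A$. Suppose that $G$ is not abelian. We recall the reduction to two conjugacy classes used in \cite{GK}.

Since $p$ is translation invariant, no coset of a proper definable subgroup belongs to $p$. In particular, $G/Z(G)$ is infinite.

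Take $a\notin Z(G)$ and $b\models p|_{Aa}$, and put $c=b^{-1}ab$. The formula $x^{-1}ax=c$ defines a coset of $C(a)$, so it is not in $p$, although $b$ satisfies it. Thus, $p|_{Aa}\nvdash p|_{Aac}$, and regularity gives $c\models p|_{Aa}$. Hence, the conjugacy class of $a$ belongs to $p$. Any two non-central classes therefore meet, and so are equal.

It follows that $G/Z(G)$ is an infinite group with exactly two conjugacy classes. It is interpretable in the pure group $G$, so it has NIP. This contradicts Theorem \ref{thm:classes}. \hfill$\square$\\

Applying the theorem to multiplicative groups, we get the following.

\begin{corollary}
A regular or quasi-minimal division ring with NIP is commutative.
\end{corollary}

\noindent{\em Proof of Theorem \ref{thm:stable}.} Let $G$ be stable, with finitely many conjugacy classes. Conjugate elements have the same order, so it is enough to show that every element has finite order. Suppose not. Then $\Lambda$ has characteristic zero, and it has a prime ideal $\q$ containing no positive integer. By Lemma \ref{lem:prime} and stability, $\q$ is definable. Proposition \ref{prop:field} gives a definable field $F$ of characteristic zero with uniform powers. By Fact \ref{fact:connected}, $\Gamma=F^\times$.

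We claim that $F^\times$ is divisible. Fix a prime $\ell$. The groups $rD_h$, for $r\in\Lambda$ and $h\in N$, are uniformly definable. The chain $D_h\supseteq\ell D_h\supseteq\ell^2D_h\supseteq\dots$ is constant as soon as two consecutive terms agree. So, by Fact \ref{fact:BS}(ii), there is $n$ such that $\ell^nD_h=\ell^{n+1}D_h$ for all $h$.

Given $u\in F^\times$, choose $h$ with $E_h(1)=u$, and $d\in D_h$ with $\ell^n=\ell^{n+1}d$. Then $u/E_h(d)^\ell$ is a root of $X^{\ell^n}-1$. Thus, the group of $\ell$-th powers has finite index in $F^\times$, and it equals $F^\times$ by Fact \ref{fact:connected}. This proves the claim.

By Lemma \ref{lem:torsion} with $H=\{1\}$, there is a least prime $p$ such that $F$ contains no primitive $p$-th root of unity $\zeta$. The extension $F(\zeta)/F$ is non-trivial and cyclic, of degree dividing $p-1$. So $F$ has a cyclic extension of some prime degree $\ell<p$. Since $F$ contains the $\ell$-th roots of unity, Kummer theory gives an element of $F^\times$ which is not an $\ell$-th power. This contradicts the claim. \hfill$\square$\\

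We close with two questions. Step 2 of the proof of Theorem \ref{thm:ring} and Proposition \ref{prop:residue} use consequences of NIP which are not available under NTP$_2$.

\begin{question}
Is every regular group with NTP$_2$ abelian?
\end{question}

The real exponential field has uniform powers, with $\Gamma$ the group of positive elements. So the results of Section 3 do not exclude a torsion-free group in which each element is conjugate to all its positive powers, but not to its inverse.

\begin{question}
Is there a torsion-free group with NIP and exactly three conjugacy classes?
\end{question}

\end{document}
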